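# Absence of Metallic States in Doped C₆₀-Polymers

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Su-Schrieffer-Heeger model of the linear C₆₀-polymer with every bond free to relax and no periodicity assumed. For all conjugation strengths and all electron numbers, we prove that every ground state has a gap of at least $t\,e^{-C/\lambda}$. Here $t$ is the hopping integral, $\lambda$ is the dimensionless electron-phonon coupling, and $C$ does not depend on the chain length. Metastable lattices are not metallic either: at every local minimum of the energy, the Fermi velocity and Kohn's stiffness vanish in the long-chain limit. This second result holds for chains of arbitrary molecules, with any number of bands.

## 1. Introduction

In $A_1$C₆₀ ($A$ = K, Rb, Cs), the molecules are joined into chains by four-membered rings [1]. Harigaya [2] described these chains by a Su-Schrieffer-Heeger (SSH) model [3] with a conjugation parameter $a$, giving all molecules the same bond pattern. He found numerically that the neutral chain has a metallic range of $a$. With $N_{\rm ex}$ extra electrons per molecule, he found a metal for $N_{\rm ex}=1$ and an insulator for $N_{\rm ex}=2$. Surján and Németh [4] considered a charge density wave with a doubled cell.

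Peierls' argument [5] shows that a given periodic metal is unstable. It does not show that the relaxed lattice, which may be irregular, is insulating. With several bands, symmetry can also suppress the linear opening of a gap [6].

The rigorous results we know of concern one-band chains. At half filling, Kennedy and Lieb [7] proved that the minimizers have period two; see [8,9] for extensions. At other fillings there are integrable models [10], strong-coupling bipolaronic states of the Holstein model [11], and weak-coupling Holstein solutions that are local minima among fields of a prescribed period [12]. None of these covers the polymer, which has 60 orbitals per cell and is not bipartite.

We obtain the following conclusions.

1. No local minimum of the energy is a metal. The electron velocity near the Fermi level and the flux stiffness vanish, with bounds uniform in $a$ and in the doping.
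2. The first conclusion, with a weaker rate, holds for every chain of finite molecules with SSH coupling.
3. Every ground state of the C₆₀-polymer has a gap of at least $t\,e^{-C/\lambda}$, for every $a$, electron number and length.

Thus the metallic phases of [2] are consequences of the one-molecule unit cell, and the insulating behaviour found there at $N_{\rm ex}=2$ holds for the unrestricted ground state at every doping. The main step is to derive Peierls' logarithm without Bloch waves.

Section 2 defines the model, section 3 contains the theorems and proofs, and section 4 is a summary.

## 2. Model

Take a ring of $L\ge3$ molecules. Each has four *link atoms* 1–4, where $\langle1,2\rangle$ and $\langle3,4\rangle$ are opposite hexagon-hexagon bonds. Atoms 1 and 2 are bonded to atoms 3 and 4, respectively, of the next molecule. For a bond $e=\langle x,z\rangle$, the hopping matrix of [2] is

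$$H_{xz}=w_e(-t+\alpha y_e).$$

The weight $w_e$ is $a\in[0,1]$ on intermolecular bonds, $1-a$ on $\langle1,2\rangle$ and $\langle3,4\rangle$, and 1 on the other 88 bonds of each molecule. These 88 bonds and the 56 non-link atoms are called *ordinary*.

Let $E_1\le E_2\le\cdots$ be the levels, with real orthonormal eigenvectors $\psi_p$. For fixed electron numbers $n_\uparrow,n_\downarrow$, the energy is

$$\mathcal E(y)=\frac K2\sum_e y_e^2+\sum_{p\le n_\uparrow}E_p+\sum_{p\le n_\downarrow}E_p .$$

All $y_e$ are independent and unconstrained. A *ground state* is a global minimum of $\mathcal E$.

Put $\lambda=2\alpha^2/(Kt)$ and assume $0<\lambda\le\lambda_0<1$. The parameters of [2] ($t=2.1$ eV, $\alpha=6.0$ eV/Å, $K=52.5$ eV/Å$^2$) give $\lambda\approx0.653$. We set $t=1$. The positive constants $c,C$ depend only on $\lambda_0$ and may change from line to line.

By a *general chain* we mean the same model with any finite graph as the molecule, any fixed pattern of bonds between neighbouring molecules, any weights $w_e\in[0,1]$, and any $\lambda_0<\infty$. Constants then depend on the graph as well.

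Fix one spin, with $0<n<60L$ electrons. Let $P$ project on $\psi_1,\dots,\psi_n$, choose any $\mu\in[E_n,E_{n+1}]$, and put $h=H-\mu$. The velocity operator is

$$J_{xz}=i\,d(x,z)\,h_{xz},$$

where $d=+1$ if $z$ lies in the molecule after that of $x$, $d=-1$ if it lies in the one before, and $d=0$ otherwise. Let $\Pi_\delta$ be the spectral projector on $|h|\le\delta$, and define

$$v(\delta)=\|\Pi_\delta J\Pi_\delta\| .$$

This is the largest speed available within $\delta$ of the Fermi level.

A flux $\theta$ multiplies $H_{xz}$ by $e^{i\theta d(x,z)/L}$. Let $W(\theta)$ be the sum of the lowest $n$ levels at fixed $y$. In a long band metal with Fermi velocity $v_F$, $v(\delta)$ stays near or above $v_F$, and $W$ varies by an amount of order $v_F/L$. The latter is Kohn's criterion for a metal [13].

## 3. Analytical Results

**Theorem 1.** *Let $y$ be a local minimum of $\mathcal E$. For $0<\varepsilon\le1$ put $\delta_\varepsilon=\exp[-C(\lambda^{-1}+\ln^2\varepsilon)]$. If $L\ge1/\delta_\varepsilon$, then*

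$$\text{(a)}\quad v(\delta_\varepsilon)\le\varepsilon,\qquad\qquad\text{(b)}\quad\max_\theta|W(\theta)-W(0)|\le\varepsilon/L .$$

*For a general chain the same holds with $\delta_\varepsilon=\exp(-C_\varepsilon/\lambda)$.*

**Theorem 2.** *Every ground state of the C₆₀-polymer satisfies $E_{n+1}-E_n\ge e^{-C/\lambda}$, for all $a$, $L$, $n_\uparrow$ and $n_\downarrow$.*

For $n_\uparrow=n_\downarrow$ this is the HOMO-LUMO gap. We first record the stability conditions and two lemmas.

### Stability conditions

The energy $\mathcal E(y)$ is the minimum of $\frac K2\|y\|^2+\mathrm{Tr}\,H(\gamma_\uparrow+\gamma_\downarrow)$ over projectors of the given ranks. At a local minimum, therefore,

$$Ky_e=-2\alpha w_e(P_\uparrow+P_\downarrow)_{xz}.$$

Off-diagonal entries of a projector have modulus at most $1/2$, so $|\alpha y_e|\le\lambda$. Hence ordinary bonds have $-H_{xz}\in[1-\lambda_0,2]$. Also $|\mu|\le6$, $\|h\|\le12$ and $\|J\|\le2$.

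Let $V(u)$ be the symmetric matrix with entries $w_eu_e$ on the bonds. Change $\alpha y$ by $u$, and replace $P$ by a real projector $\gamma$ of rank $n$. The terms linear in $u$ alone cancel, leaving

$$\mathrm{Tr}\,h(\gamma-P)+\mathrm{Tr}\,V(u)(\gamma-P)+\|u\|^2/\lambda\ \ge\ 0 .\tag{1}$$

This holds for small $u$ at a local minimum, and for all $u$ in a ground state.

Rotate each $\psi_p$ towards each $\psi_q$ ($p\le n<q$) by small angles $A_{qp}$. To second order, (1) reads

$$\sum(E_q-E_p)A_{qp}^2+2\sum V(u)_{qp}A_{qp}+\|u\|^2/\lambda\ge0.$$

Minimizing over $A$ gives

$$\sum_{p\le n<q,\ E_p<E_q}\frac{|\langle\psi_q,V(u)\psi_p\rangle|^2}{E_q-E_p}\le\frac{\|u\|^2}{\lambda}.\tag{2}$$

Adding the inequalities for $\mathrm{Re}\,u$ and $\mathrm{Im}\,u$ extends (2) to complex $u$.

We write $\|\varphi\|_I$ for the norm of $\varphi$ restricted to a set $I$ of molecules, and $\|\varphi\|_l$ for the norm on molecule $l$.

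### Absence of non-bonding orbitals

A state that vanishes at one end of every bond does not couple to the lattice in first order. The C₆₀ cage has no such state.

**Lemma 1.** *There is $\beta=\beta(\lambda_0)>0$ such that, for every complex $\varphi$ and every molecule $l$,*

$$\sum_{\langle x,z\rangle\ \text{ordinary in }l}|\varphi(x)\varphi(z)|+\|h\varphi\|_l^2\ \ge\ \beta\,\|\varphi\|_l^2 .\tag{3}$$

*Proof.* Keep only the ordinary atoms in $\|h\varphi\|_l^2$. The left side then involves only $\varphi$ on this molecule, its ordinary hoppings, and $\mu$. By compactness, it suffices to show that it vanishes only for $\varphi=0$. Suppose it vanishes, and let $S$ be the support of $\varphi$ in the molecule. Then:

- **(R1)** No ordinary bond has both ends in $S$.
- **(R2)** No ordinary atom has exactly one neighbour in $S$.

Regard the pentagons as the vertices of an icosahedron. In this proof, upright letters name these vertices. We need the following cyclic lists of neighbours.

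| Vertex | Neighbours | Vertex | Neighbours |
|---|---|---|---|
| A | B, C, E, F, D | E | A, C, C′, A′, F |
| C | A, B, H, C′, E | F | A, D, D′, A′, E |
| C′ | A′, B′, H, C, E | H | B, C, C′, B′, G |
| D | A, B, G, D′, F | | |

The edges AB and A′B′ correspond to $\langle1,2\rangle$ and $\langle3,4\rangle$. All other edges are called ordinary, and vertices other than A, B, A′, B′ are called *plain*. Our rules are invariant under the three mirrors

(C D)(C′ D′)(E F)(G H), (A B)(A′ B′)(E H)(F G), (A A′)(B B′)(C C′)(D D′).

Let [PQ] be the atom of pentagon P that faces Q. Its neighbours are [QP], [PR] and [PR°], where R and R° are the common neighbours of P and Q. Write P→Q when [PQ] lies in $S$.

- **(R3)** If P→Q→R→P along ordinary edges, then one of these three arrows, say P→Q, is followed by Q→R°.

Indeed, otherwise each of [QP], [RQ], [PR] has exactly two neighbours in $S$. The hoppings have equal signs, so the three ratios of $\varphi$ around [PQ], [QR], [RP] would all be negative. Their product is 1, which is impossible.

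By (R1), a plain vertex P has at most two outgoing arrows. By (R2) it obeys three further rules.

- **(F1)** If Q→P, then P points to a common neighbour of P and Q.
- **(F2)** If P→Q is its only outgoing arrow, then both common neighbours of P and Q point to P.
- **(F3)** If its neighbours in cyclic order are P°, Q, R, R°, Q°, and P points to Q and Q°, then R and R° point to P.

Call an ordinary edge PP° *active* if P and P° both point to one of their common neighbours. By (R1) and (R2) at [PP°] and [P°P], both then point to the other common neighbour too. If P is plain, (F3) shows that RR° is active unless it is AB or A′B′.

*No edge is active.* Up to mirrors, the ordinary edges are CE, BH, B′C′, EF and CC′.

The last observation, applied at C, H and C′, gives the implications CE ⇒ BH ⇒ B′C′ ⇒ CE. If these edges are active, then C→C′→H→C. Now (R3) requires C′→E, H→B′ or C→B. Each of these reverses an arrow already present, contrary to (R1).

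Next, if EF is active then so is CC′. Suppose CC′ is active. Then C and C′ point to E and H, while A and B point to C. By (F1) and (R1), E→A. Applied to A→C→E→A, (R3) forces A→F, since C→B and E→C′ violate (R1). As [AC] is in $S$, [AB] is not, so (R2) at [AD] gives D→A. The second mirror gives D→B, which contradicts (R1).

Consequently, by (F3), each of E, F, G, H has at most one outgoing arrow. The vertex C can have two only if they go to E and H, and D only if they go to F and G.

*E has no outgoing arrow.* Up to mirrors there are three cases.

(i) Suppose E→A. By (F2), F→E and then A→F. Applied to A→F→E→A, (R3) forces A→C, because F→D and E→A′ would be second outgoing arrows. As above, (R2) at [AD] gives D→A. Then (F2) gives F→D, a second arrow from F, which is impossible.

(ii) Suppose E→F. By (F1), F→A or F→A′, and these are mirror images of (i).

(iii) Suppose E→C. By (F2), A→E. If [AB] were in $S$, then (R2) at [AF] would give F→A, which is excluded. So [AB] is not in $S$, and (R2) at [AC] gives C→A. Applied to A→E→C→A, (R3) requires E→F, C→C′ or [AB] in $S$. All three are excluded.

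Thus E, F, G, H have no outgoing arrows, and by (F1) no incoming ones. An arrow from C to A, B or C′ would, by (F2), need an arrow from E or H. So C, and likewise D, C′, D′, carry no arrows. Every ordinary edge has a plain end, so $S$ contains only link atoms. Finally, (R2) at [AC] excludes [AB], and the mirrors exclude the other three. ∎

### Wave packets

The current from molecule $l$ to molecule $l+1$ is

$$j_l=-2\sum_{x\in l,\ z\in l+1}h_{xz}\,\mathrm{Im}\big(\overline{\varphi(x)}\varphi(z)\big).$$

We have $\sum_lj_l=\langle\varphi,J\varphi\rangle$. Taking the imaginary part of $\sum_{x\in l}\overline{\varphi(x)}(h\varphi)(x)$ gives

$$|j_l-j_{l-1}|\le2\|\varphi\|_l\,\|h\varphi\|_l .\tag{4}$$

**Lemma 2.** *Let $I$ be a block of consecutive molecules. Let $F$ be a smooth function on $\mathbb R$, supported within the block at distance at least 1 from its ends. Put $F_r=\sup|F^{(r)}|$ and $f=F\varphi$, where $F$ multiplies molecule $l$ by $F(l)$. If $\delta\le1$ and $v(\delta)\le v$, then*

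$$\|hf\|\le F_0\|h\varphi\|_I+CF_1\|\varphi\|_I,\tag{5}$$

$$\|\Pi_\delta hf\|\le(F_0+CF_1/\delta)\|h\varphi\|_I+(vF_1+CF_2/\delta)\|\varphi\|_I,\tag{6}$$

$$\Big|\langle f,hf\rangle-\sum_lj_l\,\mathrm{Im}\big(\overline{F(l)}F(l+1)\big)\Big|\le F_0^2\|\varphi\|_I\|h\varphi\|_I+CF_1^2\|\varphi\|_I^2 .\tag{7}$$

*Proof.* We have $hf=Fh\varphi+[h,F]\varphi$, and the commutator lives on intermolecular bonds. This gives (5).

By Taylor's formula, $[h,F]\varphi=-iJF'\varphi$ up to a vector of norm at most $CF_2\|\varphi\|_I$. For any $g$ we have $\|(1-\Pi_\delta)g\|\le\|hg\|/\delta$, so

$$\|\Pi_\delta Jg\|\le v\|g\|+2\|hg\|/\delta.$$

Take $g=F'\varphi$ and apply (5) to it. This gives (6).

Finally, $\mathrm{Re}\langle f,[h,F]\varphi\rangle$ equals the sum in (7) minus

$$\sum_l\ \sum_{x\in l,\,z\in l+1}h_{xz}\,\mathrm{Re}\big(\overline{\varphi(x)}\varphi(z)\big)\,|F(l+1)-F(l)|^2 .$$

This gives (7). ∎

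### Decay of the velocity

The next lemma is the central step. If the maximal speed hardly changes over many energy scales, then a single wave function generates right-moving packets at all of them. One distortion backscatters all these packets, and their contributions to (2) add up.

**Lemma 3.** *There is a constant $\sigma>0$ with the following property. Suppose that $y$ is a local minimum, $\delta\le1$, $0<v\le2$ and $v(\delta)\le v$. Put $\delta'=c\,v^2\delta\,e^{-Cv/\lambda}$. If $L\ge1/\delta'$, then $v(\delta')\le(1-\sigma)v$.*

*Proof.* We choose $\sigma$ small, then $M$ large, then $\kappa$ small, each depending only on $\lambda_0$ and the earlier choices. In Steps 1–3, $C$ is independent of these three numbers. For an integer $R$ fixed in Step 4, put

$$s_0=\lceil M/(\kappa v\delta)\rceil,\qquad\ell=4^Rs_0,\qquad\delta_1=\kappa v/\ell .$$

Assume that $\ell\le L$ and, for a contradiction, that $v(\delta_1)>(1-\sigma)v$.

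*Step 1: a stretch with constant current.* Since $h$ is real and $J$ is imaginary, the spectrum of $\Pi_{\delta_1}J\Pi_{\delta_1}$ is symmetric. So there is a unit vector $\varphi$ with $\|h\varphi\|\le\delta_1$ and $\sum_lj_l>(1-\sigma)v$. Averaging over positions, we find a block $B$ of $\ell$ molecules with

$$\sum_{l\in B}j_l>(1-2\sigma)v\|\varphi\|_B^2+\sigma v\,\delta_1^{-2}\|h\varphi\|_B^2 .$$

Rescale $\varphi$ so that the left side equals $v\ell$. Using (4) for the last inequality, we obtain

$$\|\varphi\|_B^2\le(1+4\sigma)\ell,\qquad\|h\varphi\|_B\le\frac{\kappa v}{\sqrt{\sigma\ell}},\qquad|j_l-v|\le\sigma v\quad(l\in B).\tag{8}$$

*Step 2: packets of definite energy.* Fix $s=4^rs_0$ with $0\le r<R$, and put $k=M/s$ and $\omega=vk$. Then

$$k\le\kappa v\delta,\qquad k^2/\delta\le\kappa\omega,\qquad\|h\varphi\|_B\le\sigma\omega\sqrt s .$$

Cut $B$ into $\ell/s$ blocks of length $s$. Call a block $I$ *good* if $\|\varphi\|_I^2\le(1+8\sigma)s$. By (8), at least $\sigma\ell/s$ blocks are good.

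Take a smooth $\zeta$ with $0\le\zeta\le1$, supported in $[\sigma,1-\sigma]$ and equal to 1 on $[2\sigma,1-2\sigma]$. On a good block $I=\{l_0+1,\dots,l_0+s\}$ put

$$F(l)=\zeta\Big(\frac{l-l_0}s\Big)e^{ikl},\qquad f_I=F\varphi,\qquad g_I=F\bar\varphi .$$

For large $M$ we have $F_1\le(1+\sigma)k$ and $F_2\le2k^2$. Lemma 2 and (8) give

$$\|hf_I\|\le Ck\sqrt s,\qquad\|\Pi_\delta hf_I\|\le(1+C\sigma)\omega\sqrt s,\qquad\langle f_I,hf_I\rangle\ge(1-C\sigma)\omega s .$$

Energies outside $[-\delta,\delta]$ contribute at most $\|hf_I\|^2/\delta\le C\kappa\omega s$ to the last quantity. Hence also $\langle f_I,\Pi_\delta hf_I\rangle\ge(1-C\sigma)\omega s$. The Cauchy-Schwarz inequality and goodness then give $|\,\|f_I\|^2-s\,|\le C\sigma s$. Expanding the square, we find

$$\|\Pi_\delta(h-\omega)f_I\|^2\le C\sigma\omega^2s .$$

In addition, $\|(1-\Pi_\delta)f_I\|^2\le\|hf_I\|^2/\delta^2\le C\kappa^2s$.

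The same computation applies to $\bar g_I=\bar F\varphi$, with $k$ and $\omega$ reversed in sign. Let $\Pi_\pm$ be the spectral projectors on $\omega/2<\pm h\le2\omega$. They are real, so

$$\|(1-\Pi_+)f_I\|+\|(1-\Pi_-)g_I\|\le C\sqrt{\sigma s}.\tag{9}$$

*Step 3: one distortion for all scales.* On each ordinary bond in $B$, choose $|u_e|=1$ with

$$u_e\,\overline{\varphi(x)\varphi(z)}=|\varphi(x)\varphi(z)|.$$

Put $u_e=0$ elsewhere. This $u$ is independent of $s$ and $I$, and it satisfies $\|u\|^2=88\ell$ and $\|V(u)\|\le3$. By Lemma 1,

$$\langle f_I,V(u)g_I\rangle=2\sum_l|F(l)|^2\sum_{\text{ordinary in }l}|\varphi(x)\varphi(z)|\ \ge\ 2\beta\|f_I\|^2-2\|h\varphi\|_B^2\ \ge\ \beta s .\tag{10}$$

We now fix $\sigma$ so small that (9) and (10) imply

$$|\langle f_I,\Pi_+V(u)\Pi_-g_I\rangle|\ge\tfrac12\beta\,\|f_I\|\,\|g_I\| .$$

Different good blocks are disjoint, so the $f_I$ are mutually orthogonal, as are the $g_I$. The squared Hilbert-Schmidt norm of $\Pi_+V(u)\Pi_-$ is therefore at least $\sigma\beta^2\ell/(4s)$.

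*Step 4: summing the scales.* The range of $\Pi_-$ is occupied, that of $\Pi_+$ is empty, and their energies differ by at most $4\omega$. So this scale contributes at least

$$\frac{\sigma\beta^2\ell}{16s\omega}=\frac{\sigma\beta^2\ell}{16Mv}$$

to the left side of (2). The energy windows of the $R$ scales are disjoint. Hence (2) requires $R\le C_1v/\lambda$, where $C_1=16\cdot88M/(\sigma\beta^2)$.

The choice $R=\lfloor C_1v/\lambda\rfloor+1$ gives a contradiction. For this $R$ we have $\delta_1\ge\delta'$ with suitable $c,C$, and $\ell\le1/\delta_1\le1/\delta'\le L$ as assumed. The lemma follows because $v(\cdot)$ is nondecreasing. ∎

*Proof of Theorem 1(a).* Start from $v(1)\le2$ and apply Lemma 3 successively with $v_r=2(1-\sigma)^r$. Since $\sum_rv_r\le2/\sigma$, after $r$ steps the width $\delta$ of the window satisfies $\ln(1/\delta)\le C/\lambda+Cr^2$. Take $r=\lceil\sigma^{-1}\ln(2/\varepsilon)\rceil$.

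For a general chain, the numerical bounds above become graph-dependent constants, and only (10) needs a new argument. Define $u_e$ by the same rule on *all* bonds within $B$. Every term of $\langle f_I,V(u)g_I\rangle$ is then nonnegative. The bonds from $l$ to $l+1$ contribute

$$2\cos k\ |F(l)F(l+1)|\sum w_e|\varphi(x)\varphi(z)|\ \ge\ c\,|F(l)F(l+1)|\,j_l .$$

By (8), their total is at least $cvs$. While $v\ge\varepsilon$, (10) therefore holds with $c\varepsilon$ in place of $\beta$. The numbers $\sigma,M,\kappa$ and the number of steps now depend on $\varepsilon$, which gives the stated $\delta_\varepsilon$. ∎

### Flux stiffness

*Proof of Theorem 1(b).* We use a complex flux, in the manner of Combes and Thomas [14]. Let $\delta$ be the width supplied by (a), and assume $L\ge(\varepsilon\delta)^{-2}$. Define $h(q)_{xz}=h_{xz}e^{iqd(x,z)}$, and define $J(q)$ from $J$ in the same way. Fix $\eta>0$ and a real $\nu$ with $|\nu|\le2\pi/L$.

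Suppose that $h(q)f=(\nu+i\eta)f$, where $\|f\|=1$, $q=q_1+iq_2$ and $|q_1|\le\pi/L$. Taking imaginary parts gives

$$\eta=\sinh q_2\ \langle f,J(q_1)f\rangle ,$$

so $\eta\le2\sinh|q_2|$. If $|q_2|\le\varepsilon\delta$, then $\|hf\|\le C\varepsilon\delta$. Part (a) then gives $|\langle f,J(q_1)f\rangle|\le C\varepsilon$, and so $\eta\le C\varepsilon|q_2|$. Thus in every case

$$L|q_2|\ge\min(S_1,S_2),\qquad S_1=\frac{L\eta}{C\varepsilon},\qquad S_2=L\max\Big(\varepsilon\delta,\ \mathrm{arsinh}\frac\eta2\Big).\tag{11}$$

Put $D(\theta)=\det(h(\theta/L)-\nu-i\eta)$. A gauge transformation moves the whole phase onto the two bonds of one link. So $D$ is a Laurent polynomial in $e^{i\theta}$ with at most four nonzero roots. By (11), each root $\rho$ has $|\ln|\rho||\ge\min(S_1,S_2)$. On the unit circle, $|e^{i\theta}-\rho|$ varies by a factor of at most $\coth(|\ln|\rho||/2)$. For real $\theta$, therefore,

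$$\big|\ln|D(\theta)/D(0)|\big|\le4\ln\coth(S_1/2)+4\ln\coth(S_2/2).$$

Integrate over $\eta>0$. The first term gives at most $C\varepsilon/L$. The second gives at most $Ce^{-L\varepsilon\delta/2}\le C\varepsilon/L$. Hence

$$\Big|\mathrm{Tr}|h(\theta/L)-\nu|-\mathrm{Tr}|h-\nu|\Big|=\frac2\pi\Big|\int_0^\infty\ln\Big|\frac{D(\theta)}{D(0)}\Big|\,d\eta\Big|\le\frac{C\varepsilon}L .\tag{12}$$

Finally,

$$W(\theta)-n\mu=\max_\nu\Big[n\nu+\tfrac12\mathrm{Tr}(h-\nu)-\tfrac12\mathrm{Tr}|h(\theta/L)-\nu|\Big].$$

The maximum is attained at any $\nu$ between the $n$th and $(n+1)$th levels of $h(\theta/L)$. For $|\theta|\le\pi$ the flux moves each level by at most $2\pi/L$, so we may restrict to $|\nu|\le2\pi/L$. Now (12) gives $|W(\theta)-W(0)|\le C\varepsilon/L$. Rescaling $\varepsilon$ and enlarging the constant in $\delta_\varepsilon$ proves (b).

For a general chain only the numerical constants, including the number of roots, change. ∎

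### The gap of the ground state

*Proof of Theorem 2.* Take $\mu=E_n$ and write $\Delta=E_{n+1}-E_n$. We exchange a single orbital, an idea used for Hartree-Fock theory in [15]. Minimizing (1) over $u$ gives

$$\mathrm{Tr}\,h(\gamma-P)\ge\lambda\sum_ew_e^2\,(\gamma-P)_{xz}^2 .$$

Let $f$ and $g$ be real unit vectors in the empty and occupied subspaces, respectively. Put $\omega=\langle f,hf\rangle-\langle g,hg\rangle$, and form $\gamma$ by replacing $g$ with $g\cos\tau+f\sin\tau$. The cases $\tau=\pi/2$ and $\tau\to0$ show that each of the sums

$$\sum\big(f(x)f(z)-g(x)g(z)\big)^2,\qquad\sum\big(f(x)g(z)+g(x)f(z)\big)^2,$$

taken over ordinary bonds, is at most $\omega/\lambda$. Adding them gives

$$\sum\big(f(x)^2+g(x)^2\big)\big(f(z)^2+g(z)^2\big)\le2\omega/\lambda .$$

Choose $g=\psi_n$ or $f=\psi_{n+1}$. Then every real $f$ lying in either subspace satisfies

$$\sum f(x)^2f(z)^2\le\frac2\lambda\|f\|^2\big(\langle f,|h|f\rangle+\Delta\|f\|^2\big).$$

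Square (3), sum over molecules, and use $\|hf\|^4\le C\|f\|^2\langle f,|h|f\rangle$. This yields

$$\sum_l\|f\|_l^4\le\frac C\lambda\|f\|^2\big(\langle f,|h|f\rangle+\Delta\|f\|^2\big).\tag{13}$$

The fourth root of the left side is a norm, and $P$ commutes with $h$. Splitting $f=Pf+(1-P)f$ therefore extends (13) to all real $f$, with a larger $C$.

Let $\varepsilon=c_0\lambda$, $\delta=\delta_\varepsilon$ and $s=\lceil1/(\varepsilon\delta)\rceil$, where $c_0$ is a small constant.

If $L<s$, take $f=\psi_n$ in (13). The left side is at least $1/L$, so $\Delta\ge c\lambda/s$.

If $L\ge s$, Theorem 1(a) applies. Take $F(l)=\zeta((l-l_0)/s)$, with the cutoff $\zeta$ of Step 2 for $\sigma=1/8$. Averaging over $l_0$, we find a block $I$ of length $s$ on which $f=F\psi_n$ satisfies $\|f\|^2\ge\frac14\|\psi_n\|_I^2>0$. Since $h\psi_n=0$, (5) and (6) give

$$\|hf\|\le C\|f\|/s,\qquad\|\Pi_\delta hf\|\le C\varepsilon\|f\|/s .$$

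Therefore

$$\langle f,|h|f\rangle\le\|f\|\,\|\Pi_\delta hf\|+\|hf\|^2/\delta\le C\varepsilon\|f\|^2/s .$$

The left side of (13) is at least $\|f\|^4/s$, so $\lambda\le C(\varepsilon+s\Delta)$. For small $c_0$ this again gives $\Delta\ge c\lambda/s$.

In both cases $\Delta\ge c\lambda^2\delta_{c_0\lambda}$. This is at least $e^{-C/\lambda}$, because $\ln^2(c_0\lambda)\le C/\lambda$. ∎

Theorem 2 also restricts the lattice period. Suppose that a ground state with $n_\uparrow=n_\downarrow$ repeats after $m$ molecules, and that $L>4\pi e^{C/\lambda}$. Since $\|J\|\le2$, the levels of a Bloch band at adjacent wavenumbers differ by at most $4\pi/L$, which is less than the gap. Each band is then full or empty, so $mN_{\rm ex}/2$ is an integer. In particular, at $N_{\rm ex}=1$ no ground state of a long chain has the one-molecule cell, whatever the value of $a$.

## 4. Summary

We have shown that the SSH model of the linear C₆₀-polymer has no metallic ground state, and no metallic metastable state, at any conjugation strength or doping. Ground states have a gap of at least $t\,e^{-C/\lambda}$, uniformly in the length. Local minima have vanishing Fermi velocity and flux stiffness, and this is true for every chain of finite molecules with bond coupling.

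The exponential form of the bound is the one familiar from the half-filled one-band chain [3,9]. We have not evaluated $C$, proved a matching upper bound for the polymer, or determined the distortion pattern. The results concern a single chain with a classical lattice at zero temperature and no Coulomb repulsion. A metallic ground state of $A_1$C₆₀ must therefore rely on something outside this model, such as the interchain hopping studied in [16].
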